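# How accurately can the effective reproduction number be known? Minimax estimation from delayed detections

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effective reproduction number has to be inferred from detections that lag behind infections by a random time. We determine how accurately this can be done in the self-exciting Poisson model of Cori et al. (2013), where infections are latent and the likelihood is intractable. For every reporting mechanism, the minimax risk over a smoothness class equals, up to constant factors, the squared modulus of continuity of an explicit linear deconvolution problem. The result is non-asymptotic, and the constants depend neither on the reporting mechanism nor on the population size. A ratio of two linear statistics attains the bound and gives confidence intervals of the shortest possible order. Near a given epidemic, linear tests are asymptotically optimal including the constant. For time-invariant delays we obtain a closed formula for the order of the real-time risk, which can stay positive even with infinitely many cases. The proofs rest on a new inequality that bounds the total variation distance between two epidemics through their expected detections.

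## 1 Introduction

The effective reproduction number $R_s$ measures how many new infections an infected person would cause under the conditions prevailing on day $s$. Decisions on control measures rest on its current value. This is also the value about which the data say least, because most recent infections have not been detected yet.

Many estimation methods start from the model of Cori et al. (2013), in which daily infections form a self-exciting Poisson process. One group of methods deconvolves the detections and treats the result as infection data (Goldstein et al., 2009; Huisman et al., 2022; Goldwasser et al., 2026). A second group makes transmission deterministic (Abbott et al., 2020; Flaxman et al., 2020). Künsch and Sigrist (2025) keep the full stochastic model and sample the joint posterior of infections and reproduction numbers by Markov chain Monte Carlo. In their simulations this improves on a deconvolution method, most clearly at the ends of the observation window. On real data, however, their intervals for recent days are sensitive to the smoothness parameter of the prior, and often fail to overlap with intervals computed later.

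These findings raise three questions that comparisons of particular methods cannot settle. What is the smallest error that any method can achieve? Is the full likelihood needed to reach it? How short can an interval be if it is to keep its coverage?

In this article, we answer these questions for an arbitrary known reporting mechanism. Our main result, Theorem 2, identifies the minimax risk up to constant factors. It shows that a ratio of two linear statistics is optimal in this sense, and that no data-driven smoothing can produce valid intervals of smaller order. Theorem 3 removes the constant factor for testing problems near a given epidemic. We then evaluate the risk explicitly for time-invariant delays.

The difficulty lies in the lower bounds. A bound that reveals the infections to the statistician loses the effect of the delays entirely. A central limit theorem does not suffice either, because the perturbations that delays can hide are much larger than the sampling noise. Theorem 1 overcomes this by cancelling most of the complete-data score with variables whose conditional expectation given the detections is zero.

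Limits of surveillance have been studied before. Parag and Donnelly (2022) analyze the time needed to recognize a resurgence, and Parag et al. (2022) use Fisher information to rank delayed and incomplete data sources. The intervals of Goldwasser et al. (2026) assume a correctly specified, unbiased spline fit in the retrospective case and have no coverage guarantee in real time. Deschatre et al. (2025) treat a parametric time-varying reproduction rate with observed event times. We know of no earlier matching upper and lower risk bounds for the model with latent infections.

Several of our tools are classical. The link between linear estimators and the modulus of continuity is due to Donoho and Liu (1991) and Donoho (1994). The argument against adaptive intervals follows Low (1997). Tests based on a closest pair of convex hypotheses appear in Juditsky and Nemirovski (2009) and Goldenshluger et al. (2015). These results concern Gaussian, Poisson or independent observations, and do not cover a latent branching process. The same is true of the deconvolution rates of Fan (1991) and Abramovich et al. (2013). Our cancellation argument uses a discrete form of the add-one-point identity of Nguyen and Zessin (1979).

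Section 2 defines the model, and Section 3 states the main results. Section 4 treats two variants of the model. Section 5 evaluates the risk for specific delays, and Section 6 discusses the scope of the results. All proofs are in the Supplementary Material.

## 2 Notation and model assumptions

We write $s{:}t=\{s,\dots,t\}$, $(w*x)_s=\sum_k w_kx_{s-k}$ and $(\nabla x)_s=x_s-x_{s-1}$. The present day is $T$.

### 2.1 Modeling transmission

Let $I_s$ be the number of infections on day $s\le T$, and let $\mu_s=E[I_s]$. The initial values $I_s$, $s\le0$, are independent Poisson variables with unknown means. For $s\in1{:}T$,

$$I_s\mid(I_u;\,u<s)\sim\text{Poisson}(\lambda_s),\qquad \lambda_s=R_s\kappa_s,\qquad \kappa_s=(w*I)_s. \tag{1}$$

The infectivity profile $w$ is a known probability distribution on $1{:}K_w$. With $\bar\kappa=w*\mu$, taking expectations gives $R_s=\mu_s/\bar\kappa_s$. The mean curve $\mu$ therefore parametrizes the model.

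We fix constants $G>0$ and $b>1$ and assume

$$K_w\le T,\qquad \sum_{k\in\mathbb Z}|w_k-w_{k-1}|\le G/T, \tag{2}$$

$$N\le\mu_s\le bN\quad\text{for all } s\le T. \tag{3}$$

For a unimodal profile one can take $G=2T\max_k w_k$, so $G$ reflects the number of generations in the window. The number $N>0$ is the level of daily incidence, and $n=NT$ is the order of the number of infections in the window.

Throughout, $c$, $C$ and $n_0$ denote positive constants that depend **only on $b$ and $G$**, unless stated otherwise.

### 2.2 Modeling detection

Independently of everything else, an infection on day $s$ produces a record with label $t\in\mathcal T$ with known probability $m_{s,t}$, or no record with probability $1-\sum_t m_{s,t}$. The set $\mathcal T$ is countable. We observe the numbers $D_t$ of records with each label, and we write $P_\mu$ for the law of $D=(D_t)$.

Usually $t$ is the day of detection. Since $m_{s,t}$ is arbitrary, under-reporting and weekday effects are included. A label may also list the dates of symptom onset, hospital admission and death. We assume only that $p_t=\sum_s m_{s,t}\in(0,\infty)$. We call the design *finite* if finitely many $m_{s,t}$ are positive, as in Künsch and Sigrist (2025).

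For a bounded sequence $x$, define

$$(Mx)_t=\sum_s m_{s,t}x_s,\qquad \chi(x)^2=N\sum_{t\in\mathcal T}\frac{(Mx)_t^2}{p_t}. \tag{4}$$

Then $E[D]=M\mu$. Up to a factor $b$, $\chi(x)^2$ is the Pearson statistic for the change in expected detections when $Nx$ is added to $\mu$.

### 2.3 Smoothness of the reproduction number

On an interval $J$ of days we use either a Hölder or a Sobolev seminorm,

$$[x]_J=\sup_{s\ne u\in J}\frac{|x_s-x_u|}{\tau|s-u|^\beta}\qquad\text{or}\qquad [x]_J=\frac1B\Big(\sum_{s-1,s\in J}(\nabla x)_s^2\Big)^{1/2}.$$

Here $0<\beta\le1$. We assume $\tau T^\beta\ge1$ and $B^2T\ge1$, respectively, so that a change of order one over the whole window is allowed. The Sobolev seminorm corresponds to a random walk prior. With the daily standard deviation $0.025$ of Künsch and Sigrist (2025) and $T=42$, a typical path has $B^2T\approx1.1$.

The parameter set $\mathcal P$ consists of all $\mu$ that satisfy (3) and

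$$[R]_{1:T}\le1,\qquad [\mu/N]_{\{s\le1\}}\le1.$$

The second condition says that the initial curve is equally smooth and joins the curve in the window.

## 3 Methods and main results

### 3.1 Distinguishing two epidemics

**Theorem 1.** *Let $\mu$ and $\mu'$ satisfy (3), and put $x=(\mu'-\mu)/N$. Then*

$$d_{TV}(P_\mu,P_{\mu'})\le C\Big\{\chi(x)+\sup_s|x_s|+\frac1n\Big\}.$$

The proof is in Supplementary Material B. The first term is what one would obtain for independent Poisson detections. The point is that the other two terms do not grow with the population. Two epidemics with the same expected detections, whose mean curves differ by a small fixed percentage, cannot be told apart reliably however many people are infected.

### 3.2 Estimation and confidence intervals

Fix a target day $s_0\in1{:}T$. Let $\mathcal X$ be the set of sequences $(x_s)_{s\le T}$ with $\sup_s|x_s|\le1$ and $[x]_{\{s\le T\}}\le1$. Define the modulus

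$$\omega=\sup\big\{\max(|x_{s_0}|,|(w*x)_{s_0}|):\ x\in\mathcal X,\ \chi(x)\le1\big\}. \tag{5}$$

It is the largest smooth change of the numerator or denominator of $R_{s_0}$ that stays hidden in Poisson noise.

Our estimator is

$$\hat R=\frac{\langle\theta\cdot D\rangle}{\langle\theta'\cdot D\rangle}, \tag{6}$$

where $\langle\cdot\rangle$ denotes truncation to $[N,bN]$. The weights $\theta$ are any finitely supported weights with

$$\sup_{x\in\mathcal X}|x_{s_0}-\theta\cdot Mx|+\Big(\frac1N\sum_tp_t\theta_t^2\Big)^{1/2}\le3\omega. \tag{7}$$

The weights $\theta'$ satisfy the same condition with $(w*x)_{s_0}$ in place of $x_{s_0}$. We prove that such weights exist. In a finite design they are found by minimizing the left side of (7), which is a convex program.

**Theorem 2.** *Let $n\ge n_0$.*

*(a) With the infimum taken over all estimators,*

$$c\,\omega^2\le\inf_{\tilde R}\,\sup_{\mu\in\mathcal P}E_\mu(\tilde R-R_{s_0})^2\le\sup_{\mu\in\mathcal P}E_\mu(\hat R-R_{s_0})^2\le C\omega^2.$$

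*(b) Let $0<\alpha\le1/4$. The interval $\hat R\pm C\omega/\sqrt\alpha$ has coverage at least $1-\alpha$ on $\mathcal P$. Conversely, for every interval with this coverage there is a $\mu\in\mathcal P$ with constant reproduction number on $1{:}T$ under which its length is at least $c\,\omega$ with probability at least $1/4$.*

The proof is in Supplementary Material C. Part (a) covers real-time and retrospective estimation alike. Part (b) limits what a data-dependent choice of the smoothness parameter can achieve. An interval that is valid on $\mathcal P$ can be forced to have the worst-case order of length by a reproduction number that does not change at all.

### 3.3 Exact optimality of linear tests

Theorem 2 leaves room for the full likelihood to gain a constant factor. For tests near a given epidemic, it gains nothing asymptotically.

Consider a finite design and a curve $\mu^\circ$ satisfying (3). Let $\Sigma$ be the covariance matrix of $D$ under $\mu^\circ$. Let $\mathcal H_0$ and $\mathcal H_1$ be nonempty compact convex sets of curves with $\sup_s|\mu_s-\mu^\circ_s|\le\epsilon N$. Restrictions such as $R_{s_0}\le1$, or upper and lower bounds on each $R_s$, are linear in $\mu$ and hence allowed. Choose $\mu^0\in\mathcal H_0$ and $\mu^1\in\mathcal H_1$ to minimize

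$$\Delta^2=(M\mu^1-M\mu^0)^\top\Sigma^{-1}(M\mu^1-M\mu^0),$$

and put $\theta=\Sigma^{-1}M(\mu^1-\mu^0)$.

**Theorem 3.** *Consider any sequence of such problems with $b$ and $G$ fixed, $n\to\infty$, $\epsilon\to0$ and $\Delta$ bounded away from zero. Then*

$$\inf_\psi\Big\{\sup_{\mathcal H_0}E_\mu\psi+\sup_{\mathcal H_1}E_\mu(1-\psi)\Big\}=2\Phi(-\Delta/2)+o(1),$$

*where $\psi$ ranges over all tests and $\Phi$ is the standard normal distribution function. The value is attained by the test that rejects when $\theta\cdot D>\theta\cdot M(\mu^0+\mu^1)/2$.*

The proof is in Supplementary Material D. The design and its dimension may change arbitrarily along the sequence, and $\epsilon$ may tend to zero arbitrarily slowly.

## 4 Extensions of the model

**Proposition 1.** *Theorem 2 remains true in each of the following settings.*

*(a) The Poisson law in (1) is replaced by an unknown law on the nonnegative integers with mean $\lambda_s$ and variance at most $\phi\lambda_s$, where $\phi\ge1$. Risk and coverage are taken in the worst case over these laws, and the constants may also depend on $\phi$.*

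*(b) Transmission is deterministic, and the $D_t$ are independent Poisson variables with means $(M\mu)_t$.*

Part (a) allows for superspreading by individuals. Part (b) bears on a difference of views. Künsch and Sigrist (2025) stress that stochastic and deterministic transmission produce very different fluctuations, whereas Goldwasser et al. (2026) expect little gain from modeling infection noise. Under (2) and (3), the two models have minimax risks of the same order.

## 5 Applications to time-invariant delays

Let $m_{s,t}=pf_{t-s}$, where $p\in(0,1]$ is the detection probability and $(f_k)_{k\ge0}$ is the delay distribution. We write $f(z)=\sum_kf_kz^k$, and we take all days $t\le T$ as labels. Shifting a sequence forward in time preserves the constraints in (5). Hence $\omega$ is the supremum of $x_{s_0}$ alone, and it does not depend on $w$.

### 5.1 A closed formula for the real-time risk

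**Proposition 2.** *Take the Sobolev class and $s_0=T$, and let the delay have finite mean $\bar d$. Put $\sigma^2=1/(NpB^2)$ and*

$$V=\bar d+\frac1{2\pi}\int_{-\pi}^{\pi}\frac{\log\big(|f(e^{i\nu})|^2+\sigma^2|1-e^{i\nu}|^2\big)}{|1-e^{i\nu}|^2}\,d\nu. \tag{8}$$

*Then $\min(1,B^2V)\le\omega^2\le\min(1,2B^2V)$.*

*If $f_k$ decays exponentially, then as $N\to\infty$,*

$$V\downarrow\sum_j\frac{1-|z_j|^2}{|1-z_j|^2}, \tag{9}$$

*where the $z_j$ are the zeros of $f$ in the open unit disc, counted with multiplicity.*

By Theorem 2, the minimax mean square error in real time has order $\min(1,B^2V)$. Since $B^2V$ is the largest squared change the class permits over $V$ days, $V$ can be read as the length of the period to which surveillance is effectively blind.

The evaluation of $V$ is a Wiener–Hopf calculation (Wiener, 1949), and the role of such zeros is known in linear filtering (Kwakernaak and Sivan, 1972). What is new is that this quantity governs all estimators in the epidemic model.

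If detection on the day of infection is impossible, the zero at the origin contributes one day to (9). The last day that can affect the data is then $T-1$, and the proposition applies to $R_{T-1}$ with $f(z)/z$ in place of $f(z)$. For fixed $T$ and $B$, the minimax risk for $R_{T-1}$ thus tends to zero **if and only if** $f(z)/z$ has no zero in the open unit disc.

This condition can fail for realistic delays. For the rounded Swiss delay probabilities tabulated by Künsch and Sigrist (2025), $f(z)/z$ is proportional to $1+7z+20z^2+38z^3+57z^4+\cdots$, which changes sign between $-0.4$ and $0$.

### 5.2 Gamma-type delays

Suppose that $f(z)=zf^\circ(z)$, where $f^\circ$ is analytic and has no zeros in a neighborhood of the closed unit disc. Suppose also that, for some $d\ge0$, $q>0$ and $L\ge1$,

$$L^{-1}\le|f^\circ(e^{i\nu})|\,(1+d|\nu|)^q\le L\qquad(|\nu|\le\pi). \tag{10}$$

This holds for a sum of independent negative binomial delays with total shape $q$ and scales comparable to $d$. These are the discrete counterparts of the usual Gamma delays.

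**Proposition 3.** *Take the Hölder class, and let $\ell$ solve*

$$Np\,\tau^2\ell^{2\beta+1}=(1+d/\ell)^{2q}.$$

*If $\ell\ge1$, then for every $s_0$ the ratio of $\omega$ to $\min(1,\tau\ell^\beta)$ is bounded above and below by positive constants depending only on $q$ and $L$.*

For low counts, $\ell\ge d$ and the root mean square error decreases like $(Np)^{-\beta/(2\beta+1)}$, as it would without delays. For high counts, $1\le\ell\le d$ and it decreases only like $(Np)^{-\beta/(2\beta+2q+1)}$. The two Gamma components used for the Swiss data have total shape about $4.8$. With this shape and $\beta=1$, the exponent drops from $1/3$ to about $1/12.7$.

### 5.3 The value of infection dates

**Proposition 4.** *Take the Hölder class and $s_0=T$, and put $F_k=f_0+\dots+f_k$. For every integer $\ell\ge1$,*

$$\omega\ge\min\Big\{1,\ \tau\ell^\beta,\ \Big(Np\sum_{k<\ell}F_k^2\Big)^{-1/2}\Big\}.$$

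*If the infection day of each detected case is recorded as well, the same bound holds with $F_k$ in place of $F_k^2$, and in addition*

$$\omega\le\tau\ell^\beta+\Big(Np\sum_{k<\ell}F_k\Big)^{-1/2}.$$

With dated infections, the information about the last $\ell$ days is proportional to the fraction of cases already reported. With daily totals it is at most proportional to the square of that fraction.

## 6 Summary and discussion

We have determined the order of the smallest possible error in estimating the effective reproduction number from delayed detections. The answer is the modulus of a linear problem, for every reporting mechanism. The intractable likelihood is not needed to attain this order, and for local testing problems it is not needed to attain the best constant. Valid intervals for the most recent days exist, but their length cannot be reduced in order by learning the smoothness from the data.

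The results have limits. The infectivity profile and the reporting mechanism are assumed known, as is the order of magnitude of the incidence. The constants in Theorem 2 grow with $b$ and $G$, and we have not tried to optimize them. The theorem is thus suited to windows containing a moderate number of generations, and it does not exclude useful constant-factor gains from a good prior. Smoothness of order above one, and over-dispersion with variance proportional to $\lambda_s^2$, remain open.

# Supplementary Material

## A Two lemmas

In this section the design is finite, and we keep only the days $s\ge-T_0$ for some $T_0\ge T$. Assumptions (2) and (3) give $w_k\le G/(2T)$ and $1/b\le R_s\le b$.

Add a label $+$ for undetected infections, with $m_{s,+}=1-\sum_{t\in\mathcal T}m_{s,t}$. A *cell* is a pair $(s,t)$ with $m_{s,t}>0$. Let $A_{s,t}$ be the number of infections on day $s$ with label $t$, and let $\mathcal F_s$ be generated by the cells up to day $s$. Put $\lambda_s=\mu_s$ for $s\le0$. Given $\mathcal F_{s-1}$, the $A_{s,t}$ are independent Poisson variables with means $m_{s,t}\lambda_s$. Write

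$$a_{s,t}=\mu_sm_{s,t},\qquad \xi_{s,t}=A_{s,t}-m_{s,t}\lambda_s,\qquad \xi_s=I_s-\lambda_s.$$

For an array $h$ indexed by the cells, put

$$\|h_s\|^2=\sum_ta_{s,t}h_{s,t}^2,\qquad\|h\|^2=\sum_s\|h_s\|^2,\qquad\|h\|_*^2=\sum_{s>-T}\|h_s\|^2.$$

The *column sums* of $h$ are the numbers $\sum_sa_{s,t}h_{s,t}$ for $t\in\mathcal T$. Let $k_s=\sum_ta_{s,t}h_{s,t}$. Let $y_u=(w*k)_u/\bar\kappa_u$ for $u\ge1$, and $y_u=0$ otherwise. Define

$$S[h]=\sum_{s,t}(h_{s,t}-y_s)\,\xi_{s,t}.$$

The Cauchy–Schwarz inequality and $\sum_k w_k^2\le G/T$ give, for $u\ge1$,

$$\sum_sw_{u-s}\sum_ta_{s,t}|h_{s,t}|\le\frac{CN\|h\|_*}{\sqrt n},\qquad|y_u|\le\frac{C\|h\|_*}{\sqrt n}. \tag{A1}$$

To keep intensities away from zero we also use a *clipped model*. There $\lambda_s=R_s\Pi(\kappa_s)$ for $s\ge1$, where $\Pi$ is the projection onto $[N/2,2bN]$. Thus $N/(2b)\le\lambda_s\le2b^2N$. The deterministic quantities $a$, $R$, $\bar\kappa$ and $y$ are defined from $\mu$ as before. A tilde marks probabilities and expectations in the clipped model.

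**Lemma 1.**

*(i) In both models, $E\max_{1\le u\le T}(\kappa_u-\bar\kappa_u)^2\le CN^2/n$.*

*(ii) The two models can be coupled so that all $A_{s,t}$ and $\lambda_s$ agree outside an event of probability at most $C/n$.*

*(iii) In the original model, $\operatorname{Var}(\sum h_{s,t}A_{s,t})\le C\|h\|^2$.*

*Proof.* (i) In both models, $|\lambda_s-\mu_s|\le b|\kappa_s-\bar\kappa_s|$ for $s\ge1$. Hence

$$|\kappa_u-\bar\kappa_u|\le|(w*\xi)_u|+\frac{bG}T\sum_{1\le s<u}|\kappa_s-\bar\kappa_s|.$$

Summation by parts and (2) give $|(w*\xi)_u|\le(G/T)\,\Xi$, where $\Xi=\max_{j\le T}|\sum_{s=1-T}^j\xi_s|$. By Gronwall's inequality, $\max_u|\kappa_u-\bar\kappa_u|\le e^{bG}(G/T)\,\Xi$. The $\xi_s$ are martingale differences with $E\xi_s^2\le2b^2N$. Doob's inequality gives $E\Xi^2\le CNT$, which proves (i).

(ii) Run both models with the same random variables until $\kappa_u$ first leaves $[N/2,2bN]$. Leaving requires $|\kappa_u-\bar\kappa_u|>N/2$, so (i) applies.

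(iii) With $\bar h_u=\sum_tm_{u,t}h_{u,t}$,

$$\sum h_{s,t}(A_{s,t}-a_{s,t})=\sum h_{s,t}\xi_{s,t}+\sum_{u=1}^T\bar h_uR_u(\kappa_u-\bar\kappa_u).$$

The first sum has variance $\|h\|^2$. For the second, use (i) and $\sum_{u=1}^T|\bar h_u|\le\sqrt{T/N}\,\|h\|$. ∎

In the clipped model every array $A$ of nonnegative integers on the cells has positive probability. Let $\mathbf 1_{s,t}$ be the array with a single one in cell $(s,t)$, and define

$$Y_{s,t}=\frac{\tilde P(A-\mathbf 1_{s,t})}{\tilde P(A)},\qquad Z[h]=\sum_{s,t}a_{s,t}h_{s,t}(Y_{s,t}-1).$$

Here $Y_{s,t}=0$ if $A_{s,t}=0$. The next lemma is the central step.

**Lemma 2.** *Let $n\ge4G$. In the clipped model:*

*(i) $\tilde E[Z[h]\mid D]$ depends on $h$ only through its column sums.*

*(ii) $\tilde E\,Z[h]^2\le C\|h\|^2$.*

*(iii) $\tilde E\,(Z[h]-S[h])^2\le C\|h\|_*^2/n$.*

*Proof.* (i) By definition, $\tilde E[F(A)Y_{s,t}]=\tilde E F(A+\mathbf 1_{s,t})$ for bounded $F$. Adding a point to cell $(s,t)$ raises $D_t$ by one if $t\in\mathcal T$, and leaves $D$ unchanged if $t=+$. So for bounded $g$,

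$$\tilde E[g(D)Z[h]]=\sum_{t\in\mathcal T}\Big(\sum_sa_{s,t}h_{s,t}\Big)\,\tilde E[g(D+\mathbf 1_t)-g(D)].$$

(ii) For $u\ge1$ put $\gamma_{u,s}=1-\Pi(\kappa_u-w_{u-s})/\Pi(\kappa_u)$, and put $\gamma_{u,s}=0$ for $u\le0$. This variable is $\mathcal F_{u-1}$-measurable and satisfies $0\le\gamma_{u,s}<1$ and $\gamma_{u,s}\le2w_{u-s}/N$. Removing an infection from day $s$ multiplies $\lambda_u$ by $1-\gamma_{u,s}$. Therefore

$$Y_{s,t}=\frac{A_{s,t}}{m_{s,t}\lambda_s}\prod_{u>s}\pi_{u,s},\qquad\pi_{u,s}=(1-\gamma_{u,s})^{I_u}e^{\gamma_{u,s}\lambda_u}.$$

The Poisson generating function gives, conditionally on $\mathcal F_{u-1}$,

$$\tilde E\pi_{u,s}=1,\qquad\tilde E\pi_{u,s}\pi_{u,s'}=e^{\lambda_u\gamma_{u,s}\gamma_{u,s'}},\qquad\tilde E\pi_{u,s}A_{u,t}=m_{u,t}\lambda_u(1-\gamma_{u,s}). \tag{A2}$$

Take two cells $(s,t)$ and $(s',t')$ with $s\le s'$, and group the factors of $Y_{s,t}Y_{s',t'}$ by day. All factors are nonnegative. Given $\mathcal F_{u-1}$, the factor of day $u$ has conditional mean

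- $1$, if $u<s'$;
- $1-\gamma_{s',s}\in[1-2w_{s'-s}/N,\,1]$, if $u=s'>s$;
- $1+\mathbb 1\{t=t'\}/(m_{s,t}\lambda_s)$, if $u=s'=s$;
- a number in $[1,\exp(8b^2w_{u-s}w_{u-s'}/N)]$, if $u>s'$.

Put $\check w_j=\sum_kw_kw_{k+j}$, so that $\sum_j\check w_j=1$ and $\check w_j/N\le G/n\le1$. Conditioning successively from the last day backwards gives

$$|\operatorname{Cov}(Y_{s,t},Y_{s',t'})|\le\frac CN\Big(w_{|s-s'|}+\check w_{s-s'}+\frac{\mathbb 1\{(s,t)=(s',t')\}}{m_{s,t}}\Big).$$

Since $\sum_j(w_{|j|}+\check w_j)=3$ and $\tilde EY_{s,t}=1$, it follows that

$$\tilde EZ[h]^2\le\frac CN\Big\{3\sum_s\Big(\sum_ta_{s,t}|h_{s,t}|\Big)^2+\sum_s\mu_s\|h_s\|^2\Big\}\le C\|h\|^2.$$

(iii) Write $\pi_{u,s}=1-\gamma_{u,s}\xi_u+\rho_{u,s}$. By (A2), given $\mathcal F_{u-1}$, the remainder $\rho_{u,s}$ has mean zero and variance $e^r-1-r$, where $r=\lambda_u\gamma_{u,s}^2\le Cw_{u-s}^2/N\le C$. Its conditional standard deviation is thus at most $Cw_{u-s}^2/N$.

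For $s<u$ let $H_{s,u}=\sum_ta_{s,t}h_{s,t}\tilde E[Y_{s,t}\mid\mathcal F_{u-1}]$. The martingale increment of $Z[h]$ on day $u$ is

$$\frac{\mu_u}{\lambda_u}\sum_th_{u,t}\xi_{u,t}+\sum_{s<u}H_{s,u}(\pi_{u,s}-1).$$

The increment of $Z[h]-S[h]$ therefore vanishes for $u\le0$. For $u\in1{:}T$ it equals

$$\Big(\frac{\mu_u}{\lambda_u}-1\Big)\sum_th_{u,t}\xi_{u,t}-W_u\xi_u+\sum_sH_{s,u}\rho_{u,s},\qquad W_u=\sum_s\gamma_{u,s}H_{s,u}-y_u.$$

Only days $s>-T$ occur here, so we may assume $\|h\|_*=1$. Martingale increments are orthogonal. It suffices to show that the second moments of each of the three terms sum over $u$ to at most $C/n$.

*First term.* We have $|\mu_u/\lambda_u-1|\le2|\kappa_u-\bar\kappa_u|/N$. By Lemma 1(i), the second moment is at most $C\|h_u\|^2/n$.

*Second term.* Let $U=\sum_sw_{u-s}(H_{s,u}-k_s)$, and let $U'$ be the same variable formed with $|h|$. These are conditional expectations of $Z$ at the arrays $w_{u-s}h_{s,t}$ and $w_{u-s}|h_{s,t}|$. By (ii), both have second moment at most $C/T^2=CN^2/n^2$.

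On the event $|\kappa_u-\bar\kappa_u|\le N/4$, no clipping occurs in $\gamma_{u,s}$, because $w_k\le N/4$. There $\gamma_{u,s}=w_{u-s}/\kappa_u$, and so

$$W_u=U/\kappa_u+y_u(\bar\kappa_u/\kappa_u-1).$$

The complement has probability at most $C/n$, and on it (A1) gives $|W_u|\le2|U'|/N+C/\sqrt n$. Using (A1) and Lemma 1(i) on the first event, we obtain $\tilde EW_u^2\le C/n^2$. Hence $\sum_u\tilde E(W_u\xi_u)^2\le CTN/n^2=C/n$.

*Third term.* By (ii), the $L^2$ norm of $H_{s,u}$ is at most $|k_s|+C\|h_s\|\le C\sqrt{N+1}\,\|h_s\|$. By Minkowski's inequality, the third term has $L^2$ norm at most

$$\frac{C\sqrt{N+1}}N\sum_sw_{u-s}^2\|h_s\|\le\frac{C\sqrt{N+1}}{NT^{3/2}}.$$

The squares sum over $u$ to at most $C(N+1)/n^2\le C/n$. ∎

## B Proof of Theorem 1

For $n<4G$ the claim holds once $C\ge4G$. Assume $n\ge4G$ and, at first, a finite design.

The curves $\mu^v=\mu+vNx$, $0\le v\le1$, satisfy (3). Fix $v$ and apply Section A at $\mu^v$. Consider the arrays

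$$h^x_{s,t}=\frac{Nx_s}{\mu^v_s}\quad\text{for all }t,\qquad\qquad h'_{s,t}=\frac{N(Mx)_t}{(M\mu^v)_t}\quad\text{for }t\in\mathcal T,\qquad h'_{s,+}=0.$$

Both have column sums $N(Mx)_t$. Moreover,

$$\|h^x\|_*^2\le2n\sup_sx_s^2,\qquad\|h'\|^2\le\chi(x)^2.$$

The projection $\Pi$ does not depend on $v$. In the clipped model we therefore have $\partial_v\log\lambda_s=h^x_{s,t}-y_s$, with $y$ formed from $h^x$. So the complete-data score is $S[h^x]$. Differentiation under the expectation is allowed, since the finitely many intensities and their derivatives are bounded. For $|g|\le1$, Lemma 2(i) gives

$$\partial_v\tilde E_vg(D)=\tilde E_v[g(D)S[h^x]]=\tilde E_v[g(D)(S[h^x]-Z[h^x])]+\tilde E_v[g(D)Z[h']].$$

By Lemma 2(ii) and (iii), this is at most $C\{\sup_s|x_s|+\chi(x)\}$ in absolute value. Integrate over $v$, and apply Lemma 1(ii) at both endpoints.

For a general design, keep a finite set of labels and discard the infections before day $-T_0$. The probability that discarding changes the retained counts is at most $bN\sum_t\sum_{s<-T_0}m_{s,t}$, where $t$ runs over the retained labels. This tends to zero as $T_0\to\infty$, and the truncated value of $\chi(x)$ converges to a limit that is at most $\chi(x)$. So the bound holds for every finite set of labels. The total variation distance is the supremum of the distances between these marginals. ∎

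## C Proofs of Theorem 2 and Proposition 1

Both seminorms have the following elementary properties.

- $[xy]\le[x]\sup|y|+[y]\sup|x|$, and $[1/x]\le[x]/\inf x^2$.
- $[x]_{\{s\le T\}}\le[x]_{\{s\le1\}}+[x]_{1:T}$.
- $[w*x]_{\{s\le T\}}\le[x]_{\{s\le T\}}$.
- $[x]\le2$ if $|\nabla x|\le1/T$ and $\nabla x$ vanishes outside $2T$ days.

The last property uses $\tau T^\beta\ge1$ or $B^2T\ge1$.

### C.1 Upper bounds

Let $\mu\in\mathcal P$. By (2), $|\nabla\bar\kappa|\le bNG/T$, so $[\bar\kappa/N]_{1:T}\le2bG$. Since $\mu=R\bar\kappa$ on $1{:}T$, the properties above give

$$\mu/(CN)\in\mathcal X. \tag{A3}$$

We next construct the weights. Note that $\omega>0$, as a small perturbation of the single day $s_0$ shows. Let $\Lambda(x)$ be $x_{s_0}$ or $(w*x)_{s_0}$. Rescaling in (5) gives $\Lambda(x)\le\omega\max(1,\chi(x))$ on $\mathcal X$.

Let $\Theta$ be the convex set of finitely supported $\theta$ with $\sum p_t\theta_t^2\le N\omega^2$. Then $\sup_\Theta\theta\cdot Mx=\omega\chi(x)$, and hence

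$$\sup_{x\in\mathcal X}\,\inf_{\theta\in\Theta}\{\Lambda(x)-\theta\cdot Mx\}\le\omega.$$

The set $\mathcal X$ is convex and compact in the product topology. The expression in braces is affine in each argument, and it is continuous in $x$ because $p_t<\infty$. Under these conditions, the minimax theorem of Fan (1953) allows the supremum and infimum to be exchanged. Since $\mathcal X$ is symmetric, some $\theta\in\Theta$ satisfies $\sup_{\mathcal X}|\Lambda(x)-\theta\cdot Mx|\le2\omega$. This proves that weights satisfying (7) exist.

For any such weights, (A3) shows that $\theta\cdot D$ has bias at most $CN\omega$ as an estimator of $\Lambda(\mu)$. The proof of Lemma 1(iii) also applies with infinitely many initial days. Taking $h_{s,t}=\theta_t$ and $h_{s,+}=0$ gives

$$\operatorname{Var}(\theta\cdot D)\le CN\sum_tp_t\theta_t^2\le CN^2\omega^2.$$

Truncation does not increase the errors. Moreover,

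$$|\hat R-R_{s_0}|\le\frac{|\langle\theta\cdot D\rangle-\mu_{s_0}|}N+\frac{b\,|\langle\theta'\cdot D\rangle-\bar\kappa_{s_0}|}N.$$

This proves the upper bound in (a). The coverage statement in (b) follows from Chebyshev's inequality.

### C.2 Lower bounds

For $j=0,1$ define the baselines

$$\mu^{(j)}_s=\tfrac12(1+b)N\exp\{j\epsilon_1\max(s,-T)/T\}.$$

There is an $\epsilon_1\in(0,1]$, depending only on $b$, such that

$$\mu^{(j)}+\epsilon Nx\in\mathcal P\qquad\text{for all }x\in\mathcal X,\ 0\le\epsilon\le\epsilon_1.$$

Indeed, after division by $N$ these curves are within $C\epsilon_1$ of $(1+b)/2$ and have seminorm at most $C\epsilon_1$. The product and convolution rules then give $[R]_{1:T}\le C\epsilon_1$.

Both baselines have a constant reproduction number on $1{:}T$, namely

$$r_0=1,\qquad r_1=\Big(\sum_kw_ke^{-\epsilon_1k/T}\Big)^{-1}.$$

Since $w_k\le G/(2T)$, at least half the mass of $w$ lies beyond $T/G$. Hence $\sum_k kw_k\ge T/(2G)$, and $r_1\ge1+\epsilon_1/(4G)$.

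Choose $x\in\mathcal X$ with $\chi(x)\le1$ and $\max(|x_{s_0}|,|(w*x)_{s_0}|)\ge\omega/2$. Because $r_1-r_0\ge c$, one of the two values of $j$ satisfies

$$|x_{s_0}-r_j(w*x)_{s_0}|\ge c\,\omega.$$

Take $\mu=\mu^{(j)}$ for this $j$, and $\mu'=\mu+\epsilon Nx$. The reproduction numbers differ by

$$|R'_{s_0}-r_j|=\frac{\epsilon N\,|x_{s_0}-r_j(w*x)_{s_0}|}{(w*\mu')_{s_0}}\ge\frac{c\,\epsilon\,\omega}b.$$

By Theorem 1, $d_{TV}(P_\mu,P_{\mu'})\le C(2\epsilon+1/n)$. Fix $\epsilon$ and $n_0$, depending only on $b$ and $G$, so that this is at most $1/4$.

The two-point bound now shows that every estimator has risk at least $\frac18(R'_{s_0}-r_j)^2(1-\frac14)$ at $\mu$ or at $\mu'$. This proves the lower bound in (a). Under $P_\mu$, a valid interval contains $r_j$ with probability at least $1-\alpha$, and it contains $R'_{s_0}$ with probability at least $3/4-\alpha$. It thus contains both with probability at least $1/4$, which proves (b). ∎

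### C.3 Proof of Proposition 1

In setting (a), the lower bounds persist because the Poisson law is included. The upper bounds use the Poisson law only through Lemma 1(i) and (iii). Their proofs need only $E\xi_s^2\le CN$ and $\operatorname{Var}(\sum_th_{s,t}\xi_{s,t})\le C\|h_s\|^2$. Both bounds hold with constants depending on $\phi$.

In setting (b), $\operatorname{Var}(\theta\cdot D)\le bN\sum p_t\theta_t^2$. The Kullback–Leibler divergence between two models is at most $\chi(x)^2$, so Pinsker's inequality replaces Theorem 1. ∎

## D Proof of Theorem 3

Replacing $(N,b)$ by $(N/2,4b)$ in Section A, we may apply its results to all curves within $3\epsilon N$ of $\mu^\circ$.

**Step 1: covariances.** In the original model, $S[h]$ is a linear function of $A-a$. Induction over $s$ shows that $\operatorname{Cov}(S[h],A_{s,t})=a_{s,t}h_{s,t}$. Indeed, $A_{s,t}=\xi_{s,t}+m_{s,t}\lambda_s$, and the two summands contribute $a_{s,t}(h_{s,t}-y_s)$ and $a_{s,t}y_s$.

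The covariance matrix $\Gamma$ of $A$ is nonsingular, since the uncorrelated variables $\xi_{s,t}$ are an invertible linear transform of $A-a$. Writing $ah$ for the entrywise product, we obtain

$$S[h]=(ah)^\top\Gamma^{-1}(A-a),\qquad(ah)^\top\Gamma^{-1}(ah)=\sum a_{s,t}(h_{s,t}-y_s)^2. \tag{A4}$$

Also $\|h\|^2=\operatorname{Cov}(S[h],\sum h_{s,t}A_{s,t})$, so Lemma 1(iii) gives

$$\|h\|^2\le C\operatorname{Var}S[h]. \tag{A5}$$

Now change $\mu$ by factors $1+O(\epsilon)$ while keeping $ah$ fixed. Each $\sqrt{a_{s,t}}\,h_{s,t}$ and each $\sqrt{a_{s,t}}\,y_s$ changes by such a factor. By (A1), $\sum_s\mu_sy_s^2\le C\|h\|^2$. With (A5), this shows that the quadratic form in (A4) changes by a factor $1+O(\epsilon)$. The same is then true of $\Gamma$ and of $\operatorname{Cov}(D)$ as quadratic forms. In particular, uniformly over the curves considered,

$$\operatorname{Var}_\mu(\theta\cdot D)=\Delta^2(1+O(\epsilon)).$$

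**Step 2: reduction.** The minimizing property of $(\mu^0,\mu^1)$ and convexity give $\theta\cdot M\mu\le\theta\cdot M\mu^0$ on $\mathcal H_0$, and $\theta\cdot M\mu\ge\theta\cdot M\mu^1$ on $\mathcal H_1$. These two bounds differ by $\Delta^2$. If $\Delta\to\infty$, Chebyshev's inequality proves the theorem. Passing to subsequences, we may therefore assume $\Delta\to\Delta_\infty\in(0,\infty)$.

**Step 3: the score is asymptotically linear.** Take any sequence $\mu\in\mathcal H_0\cup\mathcal H_1$. Put $\mu^v=\mu+v(\mu^1-\mu^0)$ for $0<v<1$, extended to the endpoints of the segment, and write $E_v$ and $\Sigma_v$ for expectation and the covariance of $D$ at the point $v$ of this segment. Let

$$X=\theta\cdot(D-M\mu),\qquad\delta=M(\mu^1-\mu^0),\qquad\theta_v=\Sigma_v^{-1}\delta.$$

By Step 1, $\operatorname{Var}_v((\theta_v-\theta)\cdot D)=O(\epsilon^2)$.

Define $h$ by $ah=\operatorname{Cov}_v(A,\theta_v\cdot D)$. Its column sums are $\delta$. By (A4), $S[h]=\theta_v\cdot(D-E_vD)$ in the original model, and by (A5), $\|h\|=O(1)$.

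As in Section B, the clipped score along the segment is $S[h^x]$ with $Nx=\mu^1-\mu^0$. The array $h^x$ also has column sums $\delta$. Apply Lemma 2(iii) to both arrays and Lemma 2(i) in between. Uniformly in $v$ and $|g|\le1$,

$$\partial_v\tilde E_vg(D)=\tilde E_v[g(D)S[h]]+O(\epsilon+n^{-1/2}).$$

By (A1), $S[h]$ has bounded second moment in both models. So Lemma 1(ii) and the Cauchy–Schwarz inequality allow us to pass to the original model at a cost $O(n^{-1/2})$. Since $\theta\cdot(D-E_vD)=X-v\Delta^2$, we conclude that

$$\partial_v\tilde E_vg(D)=E_v[g(D)(X-v\Delta^2)]+o(1). \tag{A6}$$

**Step 4: integration.** Fix $K$, write $\mathbb 1_K=\mathbb 1\{|X|\le K\}$, and put

$$g_v=g(D)\,\mathbb 1_K\exp(-vX+v^2\Delta^2/2).$$

Both $g_v$ and $\partial_vg_v=-(X-v\Delta^2)g_v$ are bounded. By (A6) and Lemma 1(ii), the total derivative of $\tilde E_vg_v$ in $v$ is $o(1)$. Hence $E_vg_v=E_0g_0+o(1)$. As $g$ is an arbitrary bounded function, this can be rewritten as

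$$E_v[g\,\mathbb 1_K]=E_0[g\,\mathbb 1_K\,e^{vX-v^2\Delta^2/2}]+o(1), \tag{A7}$$

uniformly in $|g|\le1$.

At every $v$, the variable $X$ has bounded mean and variance. Take $g=1$ and let $K\to\infty$. Every weak limit point $X_\infty$ of $X$ under $P_\mu$ then satisfies $Ee^{vX_\infty}=e^{v^2\Delta_\infty^2/2}$ for $v\in[0,1]$. Thus $X$ converges in law to $\mathcal N(0,\Delta_\infty^2)$.

This holds for every sequence $\mu$. By Step 2, each worst-case error probability of the linear test is therefore at most $\Phi(-\Delta/2)+o(1)$.

Finally, apply (A7) to the segment from $\mu^0$ to $\mu^1$, at its endpoint. Every test satisfies

$$E_{\mu^0}\psi+E_{\mu^1}(1-\psi)\ge E_{\mu^0}[\mathbb 1_K\min(1,e^{X-\Delta^2/2})]+o(1).$$

Letting first $n\to\infty$ and then $K\to\infty$, the right side tends to $2\Phi(-\Delta_\infty/2)$. ∎

## E Proofs for Section 5

Here $\chi(x)^2=Np\sum_{t\le T}(f*x)_t^2$. We write $\|\cdot\|_2$ for the $\ell^2$ norm of a sequence, or of the coefficients of a series.

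### E.1 Proof of Proposition 2

Consider the Fourier series with $\sum(1+|k|)|c_k|<\infty$. By the Wiener–Lévy theorem, this Banach algebra is closed under composition with functions analytic on the range (Gelfand et al., 1964). It contains the strictly positive function

$$\Psi(z)=|f(z)|^2+\sigma^2|1-z|^2\qquad(|z|=1).$$

Write $\log\Psi=\sum_{k\in\mathbb Z}c_kz^k$, with $c_k=c_{-k}$ real, and put $\varphi=\exp(c_0/2+\sum_{k\ge1}c_kz^k)$. Then $|\varphi|^2=\Psi$ and $\varphi(1)=1$.

Since $\Psi(1)=1$, we have $\log\Psi=-\sum_{k\ge1}c_k|1-z^k|^2$. The mean of $|1-z^k|^2/|1-z|^2$ over the circle is $k$. Hence

$$\varphi'(1)=\sum_{k\ge1}kc_k=-\frac1{2\pi}\int_{-\pi}^\pi\frac{\log|\varphi(e^{i\nu})|^2}{|1-e^{i\nu}|^2}\,d\nu. \tag{A8}$$

Let $\theta=1/\varphi$ and $\eta=(1-f\theta)/(1-z)$. Both are power series with summable coefficients, and $\eta(1)=\bar d-\varphi'(1)=V$. The identity $1=(1-z)\eta+f\theta$ gives, for every bounded $x$,

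$$x_T=\sum_{k\ge0}\eta_k(\nabla x)_{T-k}+\sum_{k\ge0}\theta_k(f*x)_{T-k}. \tag{A9}$$

Put $Q(x)=\|\nabla x\|_2^2+\sigma^{-2}\|f*x\|_2^2=B^2([x]^2+\chi(x)^2)$, with sums over days up to $T$. By the Cauchy–Schwarz inequality,

$$x_T^2\le V'Q(x),\qquad V'=\|\eta\|_2^2+\sigma^2\|\theta\|_2^2. \tag{A10}$$

We show that equality is attained. Define $x^*_{T-k}=\sum_{j\ge k}\eta_j$, so that $(\nabla x^*)_{T-k}=\eta_k$. On the unit circle,

$$\bar f\eta-\sigma^2(1-\bar z)\theta=\frac{\bar f\varphi-\Psi}{(1-z)\varphi}=\frac{\bar f-\bar\varphi}{1-z}=\bar z\,\overline{\varphi\eta}.$$

The right side contains only negative powers of $z$. Comparing coefficients gives $\sum_jf_j\eta_{k+j}=\sigma^2(\theta_k-\theta_{k+1})$ for $k\ge0$. Summing from $k$ to infinity yields $(f*x^*)_{T-k}=\sigma^2\theta_k$.

Thus $Q(x^*)=V'$, and (A9) gives $x^*_T=V'$. By definition $x^*_T=\eta(1)=V$, so $V'=V$.

Every $x$ allowed in (5) has $Q(x)\le2B^2$ and $|x_T|\le1$. With (A10), this proves the upper bound. For the lower bound, apply (A10) to the shifts of $x^*$ to get $\sup|x^*|\le V$. Hence $\min(1/V,B/\sqrt V)\,x^*$ is allowed in (5), and its value at $T$ is $\min(1,B\sqrt V)$.

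It remains to prove (9). By monotone convergence, $V$ decreases to the right side of (8) with $\sigma=0$. Under exponential decay, $f$ is analytic near the closed disc. Factor $f=g\prod_j\mathcal B_j$, where $\mathcal B_j$ is the Blaschke factor with zero $z_j$, normalized by $\mathcal B_j(1)=1$. Then $|g|=|f|$ on the circle, $g(1)=1$, and $g$ has real coefficients and no zeros in the open disc.

Formula (A8) holds for $g(rz)/g(r)$ when $r<1$. It holds for $g$ by dominated convergence as $r\uparrow1$. Indeed, the integrands are uniformly bounded near $\nu=0$, and elsewhere they are dominated by a function with finitely many logarithmic singularities. The limit of $V$ is therefore

$$f'(1)-g'(1)=\sum_j\mathcal B_j'(1)=\sum_j\frac{1-|z_j|^2}{|1-z_j|^2}.\qquad∎$$

### E.2 Proof of Proposition 3

Constants here depend only on $q$ and $L$.

For the lower bound, fix a real Schwartz function $\psi$ with $\psi(0)=1$ whose Fourier transform is supported in $1\le|\nu|\le2$. Put

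$$x_s=c\min(1,\tau\ell^\beta)\,\psi((s-s_0)/\ell).$$

For small $c$ we have $x\in\mathcal X$. As a sequence on $\mathbb Z$, $x$ has spectrum in $1/\ell\le|\nu|\le2/\ell<\pi$, and $\|x\|_2^2\le Cc^2\tau^2\ell^{2\beta+1}$. Parseval's identity and (10) give

$$\chi(x)^2\le Cc^2Np\,\tau^2\ell^{2\beta+1}(1+d/\ell)^{-2q}=Cc^2.$$

This is at most one for small $c$.

For the upper bound, let $k=\lceil\ell\rceil$ and $j=\lceil q\rceil+1$. Put $K(z)=(k^{-1}\sum_{i<k}z^i)^j$ and $\theta=K/f^\circ$. Then $\theta$ is a power series with summable coefficients. We have

$$|K(e^{i\nu})|\le\min\{1,\pi/(k|\nu|)\}^j,\qquad1+d|\nu|\le(1+d/\ell)\max(1,\ell|\nu|).$$

Hence $\|\theta\|_2^2\le C\ell^{-1}(1+d/\ell)^{2q}$.

For $x$ allowed in (5), the sum $\sum_i\theta_i(f*x)_{s_0-i}=(K*x)_{s_0-1}$ is a weighted average of $x$ over the $jk$ days before $s_0$. Therefore

$$|x_{s_0}|\le\tau(jk)^\beta+\|\theta\|_2(Np)^{-1/2}\le C\tau\ell^\beta.$$

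Also $|x_{s_0}|\le1$. ∎

### E.3 Proof of Proposition 4

Take the ramp $x_s=A\max\{0,1-(T-s)/\ell\}$ with $0<A\le\min(1,\tau\ell^\beta)$. It belongs to $\mathcal X$. The sequence $f*x$ vanishes up to day $T-\ell$, and it is at most $AF_k$ on day $T-\ell+1+k$. So $\chi(x)^2\le NpA^2\sum_{k<\ell}F_k^2$, which gives the first claim.

If infection days are recorded, the labels are pairs of infection and detection days. Then (4) becomes $\chi(x)^2=Np\sum_{k\ge0}F_kx_{T-k}^2$. The same ramp gives the lower bound.

Since $F_k$ is nondecreasing, forward shifts again preserve the constraints in (5), so it suffices to bound $x_T$. The average of the values $x_{T-k}$, $k<\ell$, with weights proportional to $F_k$ is within $\tau\ell^\beta$ of $x_T$. By the Cauchy–Schwarz inequality, its absolute value is at most $(Np\sum_{k<\ell}F_k)^{-1/2}$. ∎
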